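\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{mainprop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}

\title{Quantum lattice systems with non-summable interactions and massless fields:
analyticity of the ground-state energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

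\begin{document}
\maketitle

\begin{abstract}
We study arrays of gapped quantum systems subject to three kinds of unbounded
perturbations: summable many-body potentials, pair forces whose coupling matrix is only
bounded on $\ell^2$, and a linear coupling to a Bose field that may be massless. For the
last two we assume a parity symmetry. We prove that the ground-state energy is analytic in
the coupling constant in a disk that depends neither on the number of sites nor on their
arrangement, although the Hamiltonian need not have a spectral gap. Without the field, the
analytic continuation is a simple eigenvalue, uniformly separated from the rest of the
spectrum. This contains the theorem of Del Vecchio, Fr\"ohlich, Pizzo and Rossi on chains
with interactions of finite range. It also applies to a dipolar anharmonic crystal coupled
to the radiation field. For transverse-field Ising models, the radius of the disk on which
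the eigenvalue stays isolated and lowest is determined up to a universal factor, for every
coupling matrix.
\end{abstract}

\section{Introduction: Models and Results}

This paper concerns the ground-state energy of a weakly interacting quantum lattice system
as a function of the coupling constant. For chains with form-bounded interactions of finite
range, Del Vecchio, Fr\"ohlich, Pizzo and Rossi \cite{DFPR} showed that this function is
analytic in a disk independent of the length of the chain, and that it is an isolated simple
eigenvalue of the complex Hamiltonian. Our purpose is to show that such a disk exists even
if the interactions are not summable and the full Hamiltonian has no gap. Both features are
present in a crystal interacting with the electromagnetic field.

For form-bounded interactions of finite range in any dimension, the gap and the weak$^*$
analyticity of the ground state are due to Yarotsky \cite{Y}; see also \cite{KT,DFP}.
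Bounded non-self-adjoint perturbations are treated in \cite{DS}, and summable long-range
interactions in \cite{LL}. For qubits on a graph of degree $d$, Bravyi, DiVincenzo and Loss
\cite{BDL} obtained a radius of convergence proportional to $1/d$. These works all control
the \emph{sum of the norms} of the potentials acting on a site. Weaker conditions are known
to suffice in some classical problems: the dipole gas \cite{BY}, log-Sobolev inequalities
\cite{BB}, and zero-free disks for mean-field spin glasses \cite{BHLLR}. For a massless
field coupled to a \emph{single} spin, analyticity of the energy was proven by Abdesselam
\cite{A} and by Hasler and Herbst \cite{HH}. Our theorem gives such a result uniformly in
the number of spins.

We replace the long-range terms by a complex Gaussian field and expand the remaining
dynamics in time slabs, as in \cite{KT,Y}. The polymer weights are even functions of the
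field, and we write them as superpositions of Gaussians. Integrating out the field then
produces only resolvents, which are bounded in operator norm. This last mechanism is
familiar from Rivasseau's loop vertex expansion \cite{R}. The resulting non-local polymer
gas is controlled by adding a Harnack inequality to Dobrushin's induction \cite{D}.

\subsection{A concrete family of quantum lattice systems}

Let $\Lambda$ be a set of $N<\infty$ sites. Each site $x$ carries a separable Hilbert space
$\mathcal H_x$, a unit vector $\Omega_x$ with projector $P_x$, and a self-adjoint operator
$H_x$ such that
\[
H_x\Omega_x=0,\qquad H_x\ge 1-P_x .
\]
We put $\mathcal H_X=\bigotimes_{x\in X}\mathcal H_x$, $H^0_X=\sum_{x\in X}H_x$,
$h_x=H_x+1$, $\Omega=\bigotimes_x\Omega_x$ and $P_{vac}=\bigotimes_xP_x$. Fix $\kappa>0$,
an integer $\nu\ge1$, and $0<\alpha\le\frac12$.

\begin{itemize}
\item[(H1)] \emph{Many-body potentials.} For $\emptyset\ne X\subseteq\Lambda$, $V_X$ is the
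quadratic form $(H^0_X+1)^\alpha\widehat V_X(H^0_X+1)^\alpha$, where $\widehat V_X$ is
bounded and self-adjoint on $\mathcal H_X$, and
\[
\sup_x\sum_{X\ni x}e^{\kappa|X|}\|\widehat V_X\|\le1 .
\]
Here $|X|$ is the cardinality. No decay in the diameter of $X$ is required.

\item[(H2)] \emph{Pair forces.} For $i=(x,a)\in\mathcal I:=\Lambda\times\{1,\dots,\nu\}$,
$A_i$ is a symmetric operator on $D(h_x^\alpha)\subseteq\mathcal H_x$ with
$\|A_iu\|\le\|h_x^\alpha u\|$. The real symmetric matrix $J=(J_{ij})$ vanishes when $i$ and
$j$ belong to the same site, and $\|J\|\le1$ as an operator on $\ell^2(\mathcal I)$.

\item[(H3)] \emph{Bose field.} $\mathfrak h$ is a real separable Hilbert space and
$\omega\ge0$ is an injective self-adjoint operator on it. On the Fock space over the
complexification of $\mathfrak h$, with vacuum $\Omega_F$, let $H_F=d\Gamma(\omega)$ and
$\Phi(g)=a(g)+a^*(g)$. The vectors $g_i\in D(\omega^{-1/2})$ satisfy
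\[
\|g_i\|\le1,\qquad \Big\|\sum_ic_i\,\omega^{-1/2}g_i\Big\|^2\le\sum_i|c_i|^2 .
\]
The second condition says that $\sum_i|g_i\ra\la g_i|\le\omega$. If $\mathfrak h=\{0\}$ we
say that there is \emph{no field}.

\item[(H4)] Either $J=0$ and there is no field (the \emph{summable case}), or
$\alpha<\frac12$ and the model has a \emph{parity symmetry}. The latter means that there are
unitary involutions $\Theta_x$ on $\mathcal H_x$ that fix $\Omega_x$, commute with $H_x$ and
anticommute with the $A_{(x,a)}$, such that $\bigotimes_{x\in X}\Theta_x$ commutes with
$\widehat V_X$.
\end{itemize}
The Hamiltonian is
\begin{equation}\label{ham}
K_\Lambda(\tau)=H^0_\Lambda+H_F+\tau W,\qquad
W=\sum_XV_X+\frac12\sum_{i,j}J_{ij}A_iA_j+\sum_iA_i\Phi(g_i).
\end{equation}
We have $\sum_i\|A_iu\|^2\le\nu\la u,(H^0_\Lambda+N)u\ra$ and
$\sum_i\|a(g_i)u\|^2\le\la u,H_Fu\ra$. Therefore
\begin{equation}\label{form}
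\pm W\le3\nu\,(H^0_\Lambda+H_F+N).
\end{equation}
For $|\tau|<1/(3\nu)$, the form \eqref{ham} thus defines a holomorphic family of
$m$-sectorial operators, self-adjoint for real $\tau$ \cite[Chapter VII, \S4]{K}.

The following models satisfy the hypotheses after a rescaling of the energy and of $\tau$.
\begin{enumerate}
\item The chains of \cite{DFPR}. They belong to the summable case with $\alpha=\frac12$, in
which no symmetry is needed.
\item A quartic crystal on any finite $\Lambda\subset\mathbb Z^3$, with dipolar forces and
coupled to photons. Here $H_x=-\Delta_y+|y|^2+|y|^4-\mathrm{const}$, $A_{(x,a)}=y_a$,
$\alpha=\frac14$, and $\Theta_x$ is the reflection $y\mapsto-y$. The dipole kernel $J$ is
bounded on $\ell^2$ but not summable. The field has $\omega=|k|$, and
$\omega^{-1/2}g_{(x,a)}$ is the transverse part of $\varrho(\cdot-x)e_a$, with $\varrho$
real, smooth and compactly supported.
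\item The Sherrington--Kirkpatrick model in a transverse field. With high probability
$\|J\|$ is of order $1$, while $\sum_y|J_{xy}|$ is of order $\sqrt N$.
\end{enumerate}

\subsection{Main result}

The following is proven in Theorems \ref{spectrum} and \ref{analytic}. We write
$\mathbb D_r=\{\tau\in\mathbb C:|\tau|<r\}$.

\begin{mainthm}
Let $0<\gamma<1$. There is $t_0>0$, depending only on $\kappa,\nu,\alpha,\gamma$, such that
every model satisfying {\rm(H1)--(H4)} has the following properties.
\begin{enumerate}
\item The ground-state energy $\inf\spec K_\Lambda(t)$, $-t_0<t<t_0$, extends to an analytic
function $E_\Lambda$ on $\mathbb D_{t_0}$, with $|E_\Lambda(\tau)|\le N$.
\item If there is no field and $\tau\in\mathbb D_{t_0}$, then $E_\Lambda(\tau)$ is an
algebraically simple eigenvalue of $K_\Lambda(\tau)$. The rest of the spectrum lies in the
half-plane $\re z\ge\re E_\Lambda(\tau)+\gamma$.
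\item If there is no field, there are invertible operators $U_\Lambda(\tau)$, analytic in
$\mathbb D_{t_0}$ and unitary for real $\tau$, such that $U_\Lambda^{-1}K_\Lambda U_\Lambda$
commutes with $P_{vac}$ and maps $\Omega$ to $E_\Lambda\Omega$.
\end{enumerate}
\end{mainthm}

\begin{mainprop}
For translation-invariant models on $\mathbb Z^d$ with $\alpha<\frac12$, the energy per site
$E_\Lambda(\tau)/|\Lambda|$ converges along cubes to an analytic function on
$\mathbb D_{t_0}$.
\end{mainprop}

This is Proposition \ref{thermo}. In Sect.~\ref{sharp} we show that the hypotheses are sharp
in three respects.
\begin{itemize}
\item For every transverse-field Ising model, the largest disk on which a simple eigenvalue
has strictly smallest real part has radius comparable to $1/\|J\|$.
\item The parity symmetry cannot be omitted, even for translation-invariant chains.
\item The weight $e^{\kappa|X|}$ cannot be replaced by any subexponential weight.
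\end{itemize}
We do not know whether $\alpha=\frac12$ can be allowed outside the summable case, or whether
periodic boundary conditions can substitute for parity. We claim no locality property for
$U_\Lambda$.

Sect.~\ref{gauss} describes the method. It is applied to $K_\Lambda(\tau)$ in
Sect.~\ref{proofs}. Two technical proofs are given in the Appendix.

\medskip\noindent\textbf{Notation.}
The letter $C$ denotes constants depending only on $\kappa,\nu,\alpha,\gamma$. For operators,
$\|\cdot\|_p$ is the Schatten norm. Tensor factors equal to the identity are omitted.

\section{Polymer gases in a Gaussian field}\label{gauss}

Put $\eta=\min\{\kappa/8,1\}$ and fix $T\ge2$ such that
\begin{equation}\label{T}
48\,e^{5\eta}e^{-(1-\gamma)T}\le\eta .
\end{equation}
We shall choose first $\lambda\in(0,1]$ small, and then $t_0\le1/(6\nu)$ small compared with
$\lambda^2$. Both choices depend only on $\kappa,\nu,\alpha,\gamma$. Throughout, $|\tau|<t_0$.

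\subsection{Gaussian representation: Definitions and formal aspects}\label{reg}

We estimate matrix elements of the powers of $\sT=e^{-TK_\Lambda(\tau)}$. The estimates will
be uniform in the following two regularizations, and therefore persist when these are removed.

\emph{Finite dimension.} Choose increasing finite-dimensional subspaces of $D(H_x^{1/2})$
that contain $\Omega_x$ and whose union is a form core. If there is a parity, choose them
$\Theta_x$-invariant. Restrict all forms to these subspaces. If $H'_X$ is the restriction of
$H^0_X$, then $\|(H^0_X+1)^\alpha u\|\le\|(H'_X+1)^\alpha u\|$ on the subspace. This is the
Heinz inequality, since equality holds for the exponents $0$ and $\frac12$. Hence
(H1)--(H4) are preserved. By \eqref{form} the forms are uniformly sectorial, so the resolvents
of these Galerkin approximations converge strongly. By Cauchy's formula, so do the
semigroups. We may thus assume $\dim\mathcal H_x<\infty$ until the end of Sect.~\ref{matrix}.

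\emph{Time mesh.} Fix $L\ge1$. On $\mathcal K=L^2([0,LT];\mathbb C^{\mathcal I})$ we use the
bilinear form $(f,f')=\sum_i\int f_if'_i$, and we call $S$ \emph{symmetric} if
$(f,Sf')=(Sf,f')$. Let $\Pi$ be the orthogonal projector onto the space $\mathcal E$ of step
functions with mesh $\delta=T/M$, $M\in\mathbb N$. For $\phi\in\mathcal E$, let $\cU_k(\phi)$
be the propagator over the $k$-th \emph{slab} $[(k-1)T,kT]$ of the equation
\begin{equation}\label{ode}
\dot u=\Big(-H^0_\Lambda-\tau\sum_XV_X+\lambda\sum_i\phi_i(t)A_i\Big)u,
\qquad u\in\mathcal H_\Lambda .
\end{equation}
Let $\varphi_t(f)$, $f\in\mathfrak h$, be the centered real Gaussian process with covariance
$\la f,e^{-|t-t'|\omega}f'\ra$, and put $\varphi_i(t)=\varphi_t(g_i)$. Let $\xi$ be an
independent real white noise, and $J^{1/2}$ a complex square root of $J$ given by the
functional calculus. Define
\[
\phi=\lambda^{-1}\Pi\big(\sqrt{-\tau}\,J^{1/2}\xi-\tau\varphi\big).
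\]
The bilinear covariance of $\phi$ is
\[
\sC=\lambda^{-2}\Pi(-\tau J+\tau^2D)\Pi,\qquad D_{ij}(t-t')=\la g_i,e^{-|t-t'|\omega}g_j\ra .
\]
The Fourier transform of $e^{-|t|\omega}$ lies between $0$ and $2/\omega$, so $0\le D\le2$ by
(H3). Hence $\phi$ is the image of a standard real Gaussian vector under a linear map of norm
at most $\sqrt\epsilon$, and
\[
\|\sC\|\le\epsilon:=3|\tau|/\lambda^2\le\tfrac18 .
\]

Let $\Psi=\psi(\Phi(f))\Omega_F$, with $f\in\mathfrak h$ and $\psi\in\{\cos,\sin\}$. These
vectors include $\Omega_F$ and span a dense subspace of Fock space. For
$u,v\in\mathcal H_\Lambda$ we have
\begin{equation}\label{FK}
\la u\otimes\Psi,\sT^L\,v\otimes\Psi\ra=\lim_{M\to\infty}
\E\Big[\psi(\varphi_0(f))\,\psi(\varphi_{LT}(f))\,\la u,\cU_L(\phi)\cdots\cU_1(\phi)v\ra\Big].
\end{equation}
To see this, let $K_{mat}$ be the matrix obtained from \eqref{ham} by deleting the field. The
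average over $\xi$ of the propagator over a mesh interval $I$ is
\[
1-\delta K_{mat}-\tau\sum_iA_i\int_I\varphi_i+O\big(b^2e^{O(b)}\big),
\qquad b=\delta+\int_I|\varphi| .
\]
The product of these averages tends to the propagator generated by
$-K_{mat}-\tau\sum_i\varphi_i(t)A_i$. It is dominated by the integrable function
$\exp O(LT+\int|\varphi|)$. Thus \eqref{FK} reduces to the Feynman--Kac--Nelson formula, which
follows by expanding both sides in $\tau$ and applying Wick's theorem.

In the summable case we simply put $\phi=0$. Then the function $F$ below vanishes,
$\cS(\Gamma)=\{0\}$, and $\tn\cdot$ is the operator norm.

\subsection{Superpositions of Gaussians}

Let $\alpha<\frac12$, and set
\[
s=\frac{1-2\alpha}8,\qquad q=\frac1s,\qquad p=\frac1{1-s}.
\]
The elements of $\cX=\Lambda\times\{0,\dots,L\}$ are called \emph{nodes}. The \emph{cell} of
the node $c=(x,k)$ is $\{x\}\times[(k-1)T,kT]$; it is empty if $k=0$. Let $\chi_c$ be the
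corresponding projector in $\mathcal K$, and $\chi_\Gamma=\sum_{c\in\Gamma}\chi_c$.

For $\Gamma\subseteq\cX$, let $\cS(\Gamma)$ be the set of symmetric operators
$S=\chi_\Gamma S\chi_\Gamma$ such that
\[
[SS^*,\chi_c]=0\quad\text{and}\quad\|\chi_cS\|_q\le1\qquad\text{for all }c .
\]
Such operators satisfy $\|S\|\le1$ and $\|S\|_q^q\le NL$. The sets $\cS(\Gamma)$ increase with
$\Gamma$ and are stable under multiplication by scalars of modulus at most $1$. For disjoint
$\Gamma,\Gamma'$ we have $\cS(\Gamma)+\cS(\Gamma')\subseteq\cS(\Gamma\cup\Gamma')$.

For symmetric $S$ with $\|S\|<2$, Gaussian integration gives
\begin{equation}\label{F}
\E\,e^{\frac12(\phi,S\phi)}=e^{F(S)},\qquad F(S)=-\tfrac12\Tr\log(1-\sC S).
\end{equation}
We define the seminorm $[R]=\sup_{S\in\cS(\cX)}|\partial_RF(S)|$, where $\partial_R$ is the
derivative in the direction $R$. For a complex measure $\mu$ on symmetric operators we put
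$\|\mu\|=\int e^{[S]}\,d|\mu|(S)$.

\begin{defn}
Let $Q$ be an interval contained in a slab. An \emph{atom} on $\{x\}\times Q$ is a function on
$\mathcal E$ of one of the forms
\[
(f,\phi)\ \text{ with }\ \|f\|_{L^2}\le(|Q|/T)^{s},\qquad\quad
(\phi,R\phi)\ \text{ with }\ \|R\|_p\le(|Q|/T)^{2s},
\]
where $f$, or the symmetric operator $R$, is supported in $\{x\}\times Q$. A \emph{monomial}
is a product of atoms on non-overlapping segments; the empty product is $1$. For an entire
matrix-valued function $w$ on $\mathcal E$ we put
\[
\tn w=\inf\sum_j3^{\deg m_j}\|B_j\| .
\]
The infimum is over all expansions $w=\sum_jm_jB_j$ with finitely many terms of each degree,
where the $B_j$ are matrices and the $m_j$ are monomials supported in a given region of
$\Lambda\times[0,LT]$.
\end{defn}

For a propagator, the region is always the product of its set of sites and its time interval.
The norm is submultiplicative for products and tensor products of functions attached to
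non-overlapping regions. In each degree it is a norm on a finite-dimensional space, so the
triangle inequality extends to series and integrals.

\begin{lem}\label{super}
Let $\epsilon$ be small enough. Let $w$ be an even scalar function with $\tn w<\infty$, the
region being the union of the cells of $\Gamma$. Then there is a measure $\mu$ on
$\frac12\cS(\Gamma)$ such that
\[
w(\phi)=\int e^{\frac12(\phi,S\phi)}\,d\mu(S),\qquad\|\mu\|\le\tn w .
\]
\end{lem}

\begin{proof}
Consider a monomial of degree $2n$, and pair its linear atoms in any way. For a pair we have
$(f,\phi)(f',\phi)=(\phi,R\phi)$, with $R=\frac12(f\otimes f'+f'\otimes f)$. Then
$\|R\|_1\le1$, and since the supports do not overlap,
\[
4RR^*=\|f'\|^2|f\ra\la f|+\|f\|^2|f'\ra\la f'| .
\]
The monomial is now $\prod_{j=1}^n(\phi,R_j\phi)$, where the $R_j$ act in mutually orthogonal
subspaces. Let $S(\zeta)=\sum_j\zeta_jR_j$, with $|\zeta_j|\le1$. The operator
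$S(\zeta)S(\zeta)^*$ is a direct sum over the segments of the atoms. Since $sq=1$, we get
$\|\chi_cS(\zeta)\|_q^q\le\sum|Q|/T\le1$, the sum being over the atoms in the cell $c$. So
$S(\zeta)\in\cS(\Gamma)$.

We claim that $[R_j]\le1$. For $S\in\cS(\cX)$,
\[
\partial_RF(S)=\tfrac12\Tr(\sC_SR),\qquad
\sC_S:=(1-\sC S)^{-1}\sC=\sC+\sC S\sC_S,\qquad\|\sC_S\|\le2\epsilon .
\]
This settles the claim for pairs of linear atoms. For a quadratic atom in the cell $c$, it
suffices by H\"older's inequality to show that $\|\chi_c\sC_S\chi_c\|_q\le C\epsilon$. Note
that $\Pi$ commutes with $J$ and $\chi_c$, and that $\chi_cJ\chi_c=0$. The required bound
therefore follows from the two estimates
\begin{align}
\|\chi_cD\|_q^2&\le\|\chi_cD\|_2^2\le2\Tr(\chi_cD\chi_c)\le2\nu T,\label{HS}\\
\|\chi_cJS\|_q^2&=\|\chi_cJSS^*J\chi_c\|_{q/2}
\le\sum_{c'}\|\chi_cJ\chi_{c'}\|^2\,\|\chi_{c'}S\|_q^2\le\nu .\nonumber
\end{align}
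In the last step we used $\sum_jJ_{ij}^2\le1$.

Finally, the monomial equals
$2^n\partial_{\zeta_1}\cdots\partial_{\zeta_n}e^{\frac12(\phi,S(\zeta)\phi)}$ at $\zeta=0$.
Cauchy's formula on the circles $|\zeta_j|=\frac12$ represents it by a measure on
$\frac12\cS(\Gamma)$ of norm at most $(4\sqrt e)^n$. Since $4\sqrt e<9$, summing over a nearly
optimal expansion of $w$ proves the lemma.
\end{proof}

\subsection{The inductive lemma}

Suppose that a measure $\mu_\Gamma$ on $\frac12\cS(\Gamma)$ is given for each nonempty
$\Gamma\subseteq\cX$. An \emph{observable} is a holomorphic function $G$ on the symmetric
operators of norm less than $2$ that is bounded on $\cS(\cX)$. For $\Sigma\subseteq\cX$ and
$S\in\cS(\Sigma^c)$ define
\[
\mathcal L_\Sigma[G](S)=\sum_{\{\Gamma_1,\dots,\Gamma_n\}}
\int(Ge^F)(S+S_1+\dots+S_n)\prod_jd\mu_{\Gamma_j}(S_j).
\]
The sum runs over all families of disjoint nonempty subsets of $\Sigma$, including the empty
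family. Put $\Xi_\Sigma=\mathcal L_\Sigma[1]$ and $G_\Sigma=\mathcal L_\Sigma[G]/\Xi_\Sigma$.

\begin{lem}\label{ind}
Assume that $\sum_{\Gamma\ni c}e^{2\eta|\Gamma|}\|\mu_\Gamma\|\le\eta/8$ for every node $c$.
Then $\Xi_\Sigma$ has no zeros on $\cS(\Sigma^c)$, and on this set:
\begin{itemize}
\item[(i)] $e^{-\eta}\le|\Xi_\Sigma/\Xi_{\Sigma\setminus c}|\le e^{\eta}$ for $c\in\Sigma$;
\item[(ii)] $|G_\Sigma|\le\sup_{\cS(\cX)}|G|$ for every observable $G$;
\item[(iii)] $|\Xi_\Sigma(S+S')|\le e^{[S']}|\Xi_\Sigma(S)|$ if the segment from $S$ to $S+S'$
lies in $\cS(\Sigma^c)$.
\end{itemize}
\end{lem}

\begin{proof}
We prove by induction on $|\Sigma|$ that, for $c\in\Sigma$ and on $\cS(\Sigma^c)$,
\begin{align}
|\Xi_\Sigma-\Xi_{\Sigma\setminus c}|&\le(1-e^{-\eta})\,|\Xi_{\Sigma\setminus c}|,\label{Ia}\\
|G_\Sigma-G_{\Sigma\setminus c}|&\le(1-e^{-\eta})\re G_{\Sigma\setminus c}
\qquad\text{whenever }\re G\ge0\text{ on }\cS(\cX).\label{Ib}
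\end{align}
Note that $\Xi_\emptyset=e^F$ and $G_\emptyset=G$. Suppose \eqref{Ia} and \eqref{Ib} hold for
a set $\Sigma$ and all its subsets. Then $\Xi_\Sigma\ne0$, (i) holds, and $\re G\ge0$ implies
$\re G_\Sigma\ge0$. Applying this implication to $\sup|G|-e^{i\theta}G$ gives (ii). Applying
(ii) to $\partial_{S'}\log\Xi_\Sigma=(\partial_{S'}F)_\Sigma$ gives (iii).

Now assume \eqref{Ia} and \eqref{Ib} for all proper subsets of $\Sigma$. Fix $c\in\Sigma$,
$S\in\cS(\Sigma^c)$, and $G$ with $\re G\ge0$. Let $g=G_{\Sigma\setminus c}(S)$. Singling out
the set that contains $c$, we find
\begin{equation}\label{rec}
\mathcal L_\Sigma[G](S)=\mathcal L_{\Sigma\setminus c}[G](S)
+\sum_{c\in\Gamma\subseteq\Sigma}\int\mathcal L_{\Sigma\setminus\Gamma}[G](S+S')\,d\mu_\Gamma(S').
\end{equation}
For $S'\in\frac12\cS(\Gamma)$ and $|z|\le2$, the operator $S+zS'$ lies in
$\cS((\Sigma\setminus\Gamma)^c)$. By (i) and (iii),
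\begin{equation}\label{rat}
|\Xi_{\Sigma\setminus\Gamma}(S+S')|\le e^{[S']+\eta|\Gamma|}\,|\Xi_{\Sigma\setminus c}(S)| .
\end{equation}
Inserting this in \eqref{rec}, for the observable $1$, yields
$|\Xi_\Sigma/\Xi_{\Sigma\setminus c}-1|\le\eta/8$. This proves \eqref{Ia}, because
$1-e^{-\eta}\ge\eta/2$.

Next, remove the $m=|\Gamma|-1$ nodes of $\Gamma\setminus c$ one at a time, using \eqref{Ib}
at each step. We obtain
\[
\re G_{\Sigma\setminus\Gamma}(S)\le e^{\eta m}\re g,\qquad
|G_{\Sigma\setminus\Gamma}(S)-g|\le(e^{\eta m}-1)\re g .
\]
The function $k(z)=G_{\Sigma\setminus\Gamma}(S+zS')$ is holomorphic, with nonnegative real
part, for $|z|<2$. By Carath\'eodory's inequality, $|k(1)-k(0)|\le2\re k(0)$. Hence
\[
|G_{\Sigma\setminus\Gamma}(S+S')-g|\le3e^{\eta|\Gamma|}\re g .
\]
Apply \eqref{rec} to the observable $G-g$. The first term on the right vanishes, so
\eqref{rat} gives
\[
|G_\Sigma(S)-g|\le\frac{3\eta/8}{1-\eta/8}\re g\le\frac\eta2\re g .
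\]
This proves \eqref{Ib}.
\end{proof}

\section{Expansion of $e^{-LTK_\Lambda(\tau)}$ and analyticity of $E_\Lambda(\tau)$}
\label{proofs}

We first bound the propagator of one slab and deduce estimates on $\sT^L$. From these we
derive the spectral statements and the analyticity of the energy.

\subsection{Expansion: Bounds in one slab}

Let $\cU_{x,I}(\phi)$ be the propagator generated by $-H_x+\lambda\sum_a\phi_{(x,a)}A_{(x,a)}$
over an interval $I$ of length $\ell$ contained in a slab. The next lemma is proven in the
Appendix.

\begin{lem}\label{site}
Let $\alpha<\frac12$ and let $\lambda$ be small enough. For $\sigma,\sigma'\in\{0,\alpha\}$,
\[
\tn{h_x^{\sigma}\big(\cU_{x,I}-e^{-\ell H_x}\big)h_x^{\sigma'}}\le C\lambda\,\ell^{-\sigma-\sigma'} .
\]
In particular, $\tn{\cU_{x,I}}\le1+C\lambda$ and
$\tn{h_x^\sigma\cU_{x,I}h_x^{\sigma'}}\le C\ell^{-\sigma-\sigma'}$.
\end{lem}

Given nonempty sets $X_1,\dots,X_n$, join $j\neq j'$ by an edge if
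$X_j\cap X_{j'}\ne\emptyset$. Let $\mathfrak t(X_1,\dots,X_n)$ be the number of spanning trees
of this graph, and $d_j$ the degree of $j$ plus one. We call the sequence \emph{connected} if
the graph is connected. The following is also proven in the Appendix.

\begin{lem}\label{tree}
{\rm(i)} For a connected sequence, $\prod_jd_j\le8^n\,\mathfrak t(X_1,\dots,X_n)$.

\noindent{\rm(ii)} If $b(X)\ge0$ and $\sup_x\sum_{X\ni x}b(X)e^{\beta|X|}\le\beta$, then
\[
\sup_x\sum_{n\ge1}\frac1{n!}\sum_{X_1\cup\dots\cup X_n\ni x}
\mathfrak t(X_1,\dots,X_n)\prod_jb(X_j)\le\beta .
\]
\end{lem}

\begin{lem}\label{slab}
For $\lambda$ and $t_0$ small enough, there are operator-valued functions $B_k(Y)$ of $\phi$,
acting on $\mathcal H_Y$, such that
\begin{equation}\label{brick}
\cU_k=\sum_{\{Y_1,\dots,Y_m\}\ \mathrm{disjoint}}\ \bigotimes_jB_k(Y_j)\otimes
\bigotimes_{x\notin\bigcup Y_j}P_x
\end{equation}
and
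\begin{equation}\label{brickbound}
\sup_x\sum_{Y\ni x}e^{5\eta|Y|}\,\tn{B_k(Y)}\le3e^{5\eta}e^{-T}.
\end{equation}
If there is a parity, conjugating $B_k(Y)$ with it amounts to replacing $\phi$ by $-\phi$.
\end{lem}

\begin{proof}
For sets $X_1,\dots,X_n$ with union $Y$, consider \eqref{ode} on $\mathcal H_Y$, with
$\tau\sum_XV_X$ replaced by $\sum_jz_jV_{X_j}$. Let $\mathcal D(X_1,\dots,X_n)$ be the
derivative $\partial_{z_1}\cdots\partial_{z_n}$, at $z=0$, of its propagator over the slab.
This quantity factorizes over the connected components of the sequence. Hence the Taylor
series of $\cU_k$ in $\tau$, at fixed $\phi$, takes the form \eqref{brick} with
\[
B_k(Y)=\sum_{n\ge1}\frac{\tau^n}{n!}
\sum_{\substack{X_1,\dots,X_n\ \mathrm{connected}\\ X_1\cup\dots\cup X_n=Y}}
\mathcal D(X_1,\dots,X_n)\ +\ \mathbf 1_{Y=\{x\}}\,(\cU_{x,I}-P_x),
\]
where $I$ is the slab. The assertion about parity is clear from this formula. The last term
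has norm at most $e^{-T}+C\lambda\le2e^{-T}$. We claim that
\begin{equation}\label{Dbound}
\tn{\mathcal D(X_1,\dots,X_n)}\le\prod_jC\,d_j\,|X_j|^2e^{\eta|X_j|}\,\|\widehat V_{X_j}\| .
\end{equation}

\emph{Summable case.} We use a complex-analytic device from \cite[Lemma 1]{Y}. For each site
$x$ we have $\sum_{j:\,x\in X_j}1/d_j\le1$. So if $|z_j|\,\|\widehat V_{X_j}\|\le1/d_j$ for
all $j$, then $\re(H^0_Y+\sum_jz_jV_{X_j})\ge-n$, and the propagator has norm at most
$e^{nT}$. Cauchy's inequality gives \eqref{Dbound}.

\emph{Case $\alpha<\frac12$.} Since $(H^0_X+1)^\alpha\le\sum_{x\in X}h_x^\alpha$ and these
operators commute, we can write
\[
V_X=\sum_{x,y\in X}h_x^\alpha V'_Xh_y^\alpha,\qquad\|V'_X\|\le\|\widehat V_X\| .
\]
Fix a term $(x_j,y_j)$ for each $j$; there are $\prod_j|X_j|^2$ choices. By Duhamel's formula,
$\mathcal D$ is an integral over the times $t_j\in I$ at which the potentials are inserted.
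Cut the time line of each site $x\in Y$ at the times $t_j$ with $x\in X_j$. This produces at
most $2\sum_j|X_j|$ non-overlapping segments.

The integrand is an ordered product of the matrices $V'_{X_j}$ and of the one-site propagators
of these segments. At most $2n$ segments carry powers of $h$. Choose $\lambda$ so that
$(1+C\lambda)^2\le e^\eta$. By Lemma \ref{site}, the norm of the integrand is at most
\[
\prod_jCe^{\eta|X_j|}\,\|\widehat V_{X_j}\|\,(\ell_j^+\ell_j^-)^{-\alpha}.
\]
Here $\ell_j^+$ is the length of the segment of $x_j$ starting at $t_j$, and $\ell_j^-$ that
of the segment of $y_j$ ending at $t_j$. By the Cauchy--Schwarz inequality and time reflection,
it suffices to bound $\int\prod_j(\ell^+_j)^{-2\alpha}\,dt$.

The segment starting at $t_j$ ends either at the end of the slab or at $t_{j'}$ for a neighbor
$j'$ of $j$. This gives at most $\prod_jd_j$ patterns. Each pattern that occurs is a forest,
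because time increases from $j$ to $j'$. Integrating from the leaves to the roots, each
variable contributes at most $\int_0^Tu^{-2\alpha}du\le C$. This proves \eqref{Dbound}.

Finally, apply both parts of Lemma \ref{tree}, with
$b(X)=C|\tau|\,|X|^2e^{6\eta|X|}\|\widehat V_X\|$. Since $8\eta\le\kappa$, (H1) allows us to
take $\beta=\min\{\eta,e^{-T}\}$ if $t_0$ is small. This gives \eqref{brickbound}.
\end{proof}

\subsection{Expansion: Matrix elements of $\sT^L$}\label{matrix}

Let $Z_L=\la\Omega\otimes\Omega_F,\sT^L\,\Omega\otimes\Omega_F\ra$.

\begin{thm}\label{elements}
For $t_0$ small enough, $Z_L\ne0$ for all $L$. Moreover, for unit vectors
$u,v\in\mathcal H_\Lambda$ and $\Psi$ as in \eqref{FK},
\begin{gather}
e^{-N}\le|Z_{L+1}/Z_L|\le e^N,\label{Ma}\\
|\la u\otimes\Psi,\sT^L\,v\otimes\Psi\ra|\le e^{3N+C\|f\|^2}\,|Z_L|.\label{Mb}
\end{gather}
If there is no field, then also
\begin{equation}\label{Mc}
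\big\|Z_L^{-1}\sT^L-Z_L^{-2}\,\sT^LP_{vac}\sT^L\big\|\le2e^{6N}e^{-\gamma TL}.
\end{equation}
\end{thm}

\begin{proof}
We work with the regularizations of Sect.~\ref{reg}. In \eqref{brick}, multiply each $B_k(Y)$
by a parameter $z_k$ with $|z_k|\le e^{\gamma T}$. The case of interest is $z_k=1$.

\emph{Polymers.} Call $(k,Y)$ a \emph{brick}, with support $Y\times\{k-1,k\}\subseteq\cX$.
The product $\cU_L\cdots\cU_1$ is a sum over collections of bricks that are disjoint within
each slab. Split each collection into connected components according to the supports. If two
components use the same site $x$, they are separated there by a slab in which
$P_x=|\Omega_x\ra\la\Omega_x|$ acts. The expectation in $\Omega$ therefore factorizes:
\[
\la\Omega,\cU_L\cdots\cU_1\Omega\ra
=\sum_{\{\Gamma_1,\dots,\Gamma_n\}\ \mathrm{disjoint}}\ \prod_jw_{\Gamma_j}(\phi).
\]
Here $w_\Gamma$ is the sum of the expectations of the connected collections with support
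$\Gamma$. It is an even function, by Lemma \ref{slab}.

Let $\bar w_\Gamma\ge\tn{w_\Gamma}$ be the corresponding sum of the products of the numbers
$e^{\gamma T}\tn{B_k(Y)}$. A node meets bricks from at most two slabs. By \eqref{T} and
\eqref{brickbound}, Lemma \ref{tree}(ii) applies to the supports of the bricks, with
$b=e^{\gamma T+4\eta|Y|}\tn{B_k(Y)}$ and $\beta=\eta/8$. Thus
\begin{equation}\label{KP}
\sum_{\Gamma\ni c}e^{2\eta|\Gamma|}\,\bar w_\Gamma\le\eta/8 .
\end{equation}
Represent each $w_\Gamma$ by a measure $\mu_\Gamma$, using Lemma \ref{super}. Then
Lemma \ref{ind} applies, and by \eqref{F},
\[
\E\la\Omega,\cU_L\cdots\cU_1\Omega\ra=\Xi_\cX(0)\ne0 .
\]
Deleting the $N$ nodes $\Lambda\times\{L\}$ leaves the same quantity for $L-1$ slabs. So
\eqref{Ma} follows from Lemma \ref{ind}(i). As $Z_0=1$, it also shows that $Z_L\neq0$ once the
regularizations are removed.

\emph{General vectors.} Let $\Gamma_0$ be the union of $\Lambda\times\{0,L\}$ with the supports
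of the components that meet this set. As before,
\[
\la u,\cU_L\cdots\cU_1v\ra=\sum_{\Gamma_0}w^{u,v}_{\Gamma_0}
\sum_{\{\Gamma_j\}\ \mathrm{disjoint\ in}\ \Gamma_0^c}\ \prod_jw_{\Gamma_j}.
\]
By \eqref{KP},
\begin{equation}\label{bdry}
\sum_{\Gamma_0}e^{\eta|\Gamma_0|}\,\tn{w^{u,v}_{\Gamma_0}}\le e^{2\eta N}e^{2N\eta/8}\le e^{3N}.
\end{equation}
The prefactor in \eqref{FK} is $\frac12(\cos y_-\pm\cos y_+)$, where
$y_\pm=\varphi_0(f)\pm\varphi_{LT}(f)$. It is even, so only the even part of
$w^{u,v}_{\Gamma_0}$ contributes. We represent this part by Lemma \ref{super}.

For $y=y_\pm$ and $k=\E[y\phi]$, Gaussian integration gives
\[
\E\big[\cos y\ e^{\frac12(\phi,S\phi)}\big]=G(S)e^{F(S)},\qquad
G(S)=\exp\Big(-\tfrac12\E y^2-\tfrac12\big(k,S(1-\sC S)^{-1}k\big)\Big).
\]
By (H3), $\int_0^\infty\sum_i|\la g_i,e^{-t\omega}f\ra|^2dt\le\frac12\|f\|^2$. Hence
$\|k\|\le C\|f\|$, and $|G|\le e^{C\|f\|^2}$ on $\cS(\cX)$. For $S\in\frac12\cS(\Gamma_0)$, the
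three parts of Lemma \ref{ind} give
\[
|\mathcal L_{\Gamma_0^c}[G](S)|\le e^{C\|f\|^2}e^{[S]+\eta|\Gamma_0|}\,|\Xi_\cX(0)| .
\]
Together with \eqref{bdry}, this proves \eqref{Mb}, for all admissible $z=(z_k)$.

\emph{No field.} Let $Z(u,v)=\E\la u,\cU_L\cdots\cU_1v\ra$. The function
\[
z\longmapsto\frac{Z(u,v)}{Z(\Omega,\Omega)}-\frac{Z(u,\Omega)Z(\Omega,v)}{Z(\Omega,\Omega)^2}
\]
is holomorphic and bounded by $2e^{6N}$ on the polydisk $|z_k|<e^{\gamma T}$. If some $z_k=0$,
then $\cU_k=P_{vac}$. The restrictions of $\phi$ to different slabs are now independent, so
$Z(u,v)$ is a function of $u$ times a function of $v$, and the displayed function vanishes.
The Schwarz lemma, applied in each of the $L$ variables, gives \eqref{Mc}.
\end{proof}

A related use of the Schwarz lemma to obtain a spectral gap appears in \cite{BGLW}.

\subsection{The spectrum of $K_\Lambda(\tau)$ and analyticity of $E_\Lambda(\tau)$}

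\begin{thm}\label{spectrum}
If there is no field, the ground-state energy extends to an analytic function $E_\Lambda$ on
$\mathbb D_{t_0}$ with properties 2 and 3 of the main theorem.
\end{thm}

\begin{proof}
Let $\vartheta=e^{-\gamma T}$. The error terms below may depend on $N$, but they are uniform in
$\tau$. Put
\[
r_L=Z_L^{-1}\sT^L\Omega,\qquad l_L=Z_L^{-1}\la\Omega,\sT^L\,\cdot\,\ra,\qquad m_L=Z_{L+1}/Z_L .
\]
By \eqref{Mc}, $Z_L^{-1}\sT^L=r_Ll_L+O(\vartheta^L)$. Applying this to $\sT\Omega$ gives
$m_L(r_{L+1}-r_L)=O(\vartheta^L)$. By \eqref{Ma}, it follows that $r_L=r+O(\vartheta^L)$ for
some vector $r$. In the same way $l_L=l+O(\vartheta^L)$. Then
$m_L=\la\Omega,\sT r_L\ra=m+O(\vartheta^L)$ with $|m|\ge e^{-N}$, and so
$m^{-L}Z_L=c+O(\vartheta^L)$ with $c\ne0$. Therefore
\[
m^{-L}\sT^L=\sP+O(\vartheta^L),\qquad\sP=c\,r\,l .
\]
As a limit of powers, $\sP$ is a projection. It has rank one, since
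$\la\Omega,r\ra=l(\Omega)=1$. By uniform convergence, $\sP$ and $r$ are analytic in $\tau$.

The projection $\sP$ commutes with the semigroup. Hence $K_\Lambda r=E_\Lambda r$ for some
$E_\Lambda$ with $e^{-TE_\Lambda}=m$. This eigenvalue is analytic, because
$(E_\Lambda+\zeta)^{-1}=\la\Omega,(K_\Lambda+\zeta)^{-1}r\ra$ for large $\zeta$. On $\ker\sP$
we have $\|e^{-b(K_\Lambda-E_\Lambda)}\|=O(e^{-\gamma b})$ as $b\to\infty$. Taking Laplace
transforms gives property 2. In particular, $E_\Lambda$ is the ground-state energy for real
$\tau$.

Finally, solve $U_\Lambda'=[\sP',\sP]U_\Lambda$ with $U_\Lambda(0)=1$, as in
\cite[Chapter II, \S4.2]{K}. Then $U_\Lambda^{-1}\sP U_\Lambda=\sP(0)=P_{vac}$. For real $\tau$,
$\sP$ is self-adjoint, so $[\sP',\sP]$ is anti-self-adjoint and $U_\Lambda$ is unitary.
\end{proof}

\begin{thm}\label{analytic}
After replacing $t_0$ by $t_0/2$, property 1 of the main theorem holds, with or without a field.
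\end{thm}

\begin{proof}
The function $Z_L$ is analytic and has no zeros, and $Z_L(0)=1$. By \eqref{Ma},
$|\re\log Z_L|\le NL$. The Borel--Carath\'eodory inequality gives $|\log Z_L|\le2NL$ on the
disk of half the radius. There the functions $E^{(L)}=-(LT)^{-1}\log Z_L$ are bounded by $N$.

For real $t$, $E^{(L)}(t)$ tends to the bottom $e$ of the support of the spectral measure of
$\Omega\otimes\Omega_F$. By \eqref{Mb}, the spectral measure of every vector $u\otimes\Psi$ is
supported in $[e,\infty)$. These vectors span a dense subspace, so $e=\inf\spec K_\Lambda(t)$.
By Vitali's theorem, $E^{(L)}$ converges on the whole disk to an analytic function.
\end{proof}

Consider now data on $\mathbb Z^d$ that satisfy (H1)--(H4), and such that $H_x$, $\Theta_x$,
$A_i$, $V_X$, $J$ and the kernel $D$ are translation invariant. For finite $\Lambda$, let
$K_\Lambda$ contain $H_F$ and the terms whose sites lie in $\Lambda$.

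\begin{prop}\label{thermo}
If $\alpha<\frac12$ and $\Lambda_n=\{1,\dots,n\}^d$, then $n^{-d}E_{\Lambda_n}$ converges
locally uniformly on $\mathbb D_{t_0}$.
\end{prop}

\begin{proof}
By Vitali's theorem it suffices to treat real $t$. Write $N=n^d$. Partition $\Lambda_n$ into
\emph{blocks}: cubes of side $m$, and $o(N)$ single sites. We denote by $o_m$ any quantity that
tends to $0$ as first $n\to\infty$ and then $m\to\infty$.

Let $K'$ be the Hamiltonian in which each block is coupled to its own copy of the field, with
$V_X$ and $J$ unchanged. It satisfies our hypotheses, and its kernel $D'$ is the block-diagonal
part of $D$. Interpolate linearly between $D$ and $D'$, with parameter $b\in[0,1]$. The bounds
of Sect.~\ref{gauss} remain valid, and the measures $\mu_\Gamma$ do not change. So by
Lemma \ref{ind}(ii),
\[
|\partial_b\log\Xi_\cX(0)|\le\sup_{S\in\cS(\cX)}\tfrac12
\big|\Tr\big((1-\sC S)^{-1}\,\partial_b\sC\,S\big)\big|\le\|D-D'\|_p\,(NL)^{1/q}.
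\]
We have $\|D-D'\|_1\le2\Tr D\le CNL$. By \eqref{HS}, $\sum_j\int_{\mathbb R}|D_{ij}|^2<\infty$
on the infinite lattice, so $\|D-D'\|_2^2\le o_mNL$. Since $1<p<2$, it follows that
$\|D-D'\|_p^p\le o_mNL$. Removing the regularizations and letting $L\to\infty$, we get
\[
|E_{\Lambda_n}(t)-\inf\spec K'|\le o_mN .
\]

Test $K'$ on a product of approximate ground states of the blocks. If there is a parity, choose
each of them as an eigenvector of $\bigotimes_x\Theta_x\otimes(-1)^{d\Gamma(1)}$. Then
$\la A_i\ra=0$, so the pair forces between different blocks do not contribute. The potentials
$V_X$ that meet several blocks contribute at most $\sum_xv_x\la h_x\ra^{2\alpha}$, where
$v_x\le1$ is the sum of $\|\widehat V_X\|$ over such sets $X\ni x$.

By (H1), $\sum_xv_x\le o_mN$. By \eqref{form}, $\sum_x\la h_x\ra\le CN$. Since $2\alpha<1$,
H\"older's inequality bounds the contribution by $o_mN$. Thus
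\[
n^{-d}E_{\Lambda_n}(t)\le m^{-d}E_{\Lambda_m}(t)+o_m ,
\]
and the upper and lower limits coincide.
\end{proof}

\section{Optimality of the hypotheses}\label{sharp}

Below, $\sigma^1,\sigma^2,\sigma^3$ are the Pauli matrices and $n=(1-\sigma^3)/2$.

\begin{prop}
Let $J\ne0$ be a real symmetric matrix with zero diagonal, and let
\[
K(\tau)=\sum_xn_x+\frac\tau2\sum_{x,y}J_{xy}\sigma^1_x\sigma^1_y .
\]
Let $R(J)$ be the supremum of the radii $R$ such that, for every $\tau\in\mathbb D_R$,
$K(\tau)$ has an algebraically simple eigenvalue with strictly smallest real part. There are
universal constants $c_1,c_2>0$ such that $c_1\le R(J)\,\|J\|\le c_2$.
\end{prop}

\begin{proof}
Normalize $\|J\|=1$. The lower bound is the main theorem, with $\Theta_x=\sigma^3_x$. Let
$\Delta(\tau)$ be the difference between the two smallest real parts of the eigenvalues.

Let $t$ be real and small, so that $\Delta\ge\frac12$, and let $\la\cdot\ra$ be the expectation
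in the ground state $\psi$. For a real unit vector $v$ put $M_a=\sum_xv_x\sigma_x^a$, $a=1,2$.
By parity $\la M_a\ra=0$, so $\Delta\la M_a^2\ra\le\frac12\la[M_a,[K,M_a]]\ra$. With
$b_x=\sum_yJ_{xy}\sigma^1_y$, this reads
\[
\Delta\la M_1^2\ra\le1,\qquad
\Delta\la M_2^2\ra\le1-2t\sum_xv_x^2\la\sigma^1_xb_x\ra
+2t\sum_{x,y}J_{xy}v_xv_y\la\sigma^3_x\sigma^3_y\ra .
\]
The first bound gives $\la b_x^2\ra\le2$. Replacing the spin at $x$ by $\Omega_x$ cannot lower
the energy, so
\[
\la n_x\ra\le|t\la\sigma^1_xb_x\ra|\le2|t|\,\la n_x\ra^{1/2}\la b_x^2\ra^{1/2}.
\]
Hence $\la n_x\ra\le8t^2$, $|\la\sigma_x^1b_x\ra|\le8|t|$ and $\|\sigma^3_x\psi-\psi\|\le6|t|$.
It follows that $\Delta\la M_2^2\ra\le1+2t(v,Jv)+40t^2$. The uncertainty relation gives
$\la M_1^2\ra\la M_2^2\ra\ge(1-16t^2)^2$. Take for $v$ an eigenvector of $J$ with eigenvalue
$\pm1$, and $t$ of the opposite sign. Then $\Delta^2\le1-2|t|+O(t^2)$. So there is a real $t_1$,
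of universal modulus, with $\Delta(t_1)\le1-|t_1|/2$.

Apply the main theorem with $\gamma=1-|t_1|/4$. It gives a universal $r<|t_1|$ such that
$\Delta\ge\gamma$ for $|\tau|\le r$. On $\mathbb D_{R(J)}$, the eigenvalue $E$ and its
projection $\sP$ are analytic, and $-\Delta$ is the logarithm of the spectral radius of
$e^{E-K}(1-\sP)$. The logarithm of the spectral radius of an analytic matrix function is
subharmonic \cite{V}. So $\Delta$ is positive and superharmonic. For $|t_1|<R<R(J)$, the minimum
principle on $r<|\tau|<R$ yields
\[
1-\frac{|t_1|}2\ \ge\ \Big(1-\frac{|t_1|}4\Big)\frac{\log(R/|t_1|)}{\log(R/r)} .
\]
This bounds $R$ by a universal constant.
\end{proof}

\begin{prop}
There is no disk of analyticity independent of $N$ in either of the following situations.
\begin{itemize}
\item[(i)] The parity symmetry is omitted from {\rm(H4)}, even if the model is the restriction
of a translation-invariant chain to $\{1,\dots,N\}$.
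\item[(ii)] In the summable case, $e^{\kappa|X|}$ is replaced by a weight $\varpi(|X|)\ge1$ with
$\liminf_k k^{-1}\log\varpi(k)=0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Put two qubits at each site, with number operators $n_x$ and $n'_x$, and let
\[
K(t)=\sum_x(n_x+n_x')+t\sum_x\sigma^1_x+t\sum_{x\ne y}\frac{n'_x\sigma^1_y}{y-x}.
\]
By Hilbert's inequality the coupling matrix has norm at most $\pi$. So all hypotheses except
parity hold after rescaling $t$. The $n'_x$ are conserved. Near $t=0$ the ground-state energy is
$Ne(t)$, where $e(t)=\frac12(1-\sqrt{1+4t^2})$. In the sector where only $n'_1$ equals $1$, the
lowest energy is
\[
1+e(t)+\sum_{k=1}^{N-1}e(t+t/k)\le Ne(t)+1+te'(t)\sum_{k=1}^{N-1}\frac1k ,
\]
by concavity. For any $t>0$ this is less than $Ne(t)$ when $N$ is large. Since $e$ is real
analytic, the ground-state energy is then not analytic on $[0,t]$.

(ii) For $v\in[-1,1]$ let
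$K(\tau)=\sum_x(n_x+\tau\sigma^1_x)+\tau v\,\varpi(N)^{-1}P_{vac}$. The modified hypothesis (H1)
holds after a fixed rescaling of $\tau$. Suppose that the perturbation series
$\sum_kE_k(v)\tau^k$ converges in $\mathbb D_r$ for all $N$ and $v$, where $0<r\le\frac12$. Its
sum is an eigenvalue, so it is bounded by $3N$, and $|E_k(v)|\le3Nr^{-k}$. Each $E_k$ is a
polynomial of degree at most $k$. Bernstein's inequality therefore gives
$|E_k'(0)|\le3kNr^{-k}$. On the other hand, first-order perturbation theory in $v$ gives
\[
\sum_kE_k'(0)\tau^k=\frac\tau{\varpi(N)}\Big(\frac{1+(1+4\tau^2)^{-1/2}}2\Big)^N .
\]
At $\tau=ir/2$ the left side is at most $6N$ in modulus, while the right side grows exponentially
along a subsequence. This is a contradiction.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{site}]
As in Lyons' extension theorem \cite{L}, we estimate the first two iterated integrals directly
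and obtain the others by dyadic subdivision. Drop the index $x$ and write
$\cU_I=e^{\ell}\sum_{n\ge0}\lambda^n\cU_I^{(n)}$. Here $\cU^{(n)}_I$ is the $n$-th Dyson integral,
built from $e^{-uh}$ and $\sum_a\phi_aA_a$. Let
\[
\rho_\ell=\max\{1,(\ell h)^\alpha\},\qquad\rho'_\ell=\max\{(\ell h)^{-\alpha},(\ell h)^\alpha\},
\]
so that $1\le\rho_\ell\le\rho_\ell'$. Let $a_n$ be the least constant such that, for all intervals
$I$ in a slab,
\[
\tn{\rho'_\ell\,\cU_I^{(n)}\rho_\ell}\le a_n\ell^{3sn},\qquad
\tn{\rho_\ell\,\cU_I^{(n)}\rho'_\ell}\le a_n\ell^{3sn}.
\]
Since $h^\alpha\le\ell^{-\alpha}\rho_\ell$ and $\ell\le T$, it suffices to prove $a_n\le C^n$ for
$n\ge1$.

\emph{Reduction for $n=1,2$.} Rescale $I$ to $[0,1]$, replacing $h$ by $\ell h$ and $A$ by
$\ell^\alpha A$. This preserves the bounds $\|Ah^{-\alpha}\|=\|h^{-\alpha}A\|\le1$. Together with
the normalization of the atoms, it produces the factor $C\ell^{n(1/2-\alpha-s)}=C\ell^{3sn}$. By
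time reflection, it is enough to treat $h^\sigma\cU^{(n)}h^{\sigma'}$ for $\sigma=\pm\alpha$ and
$\sigma'\in\{0,\alpha\}$. We must write its kernel as a superposition of scalar kernels times
matrices, such that the integral of the product of their norms is bounded. Scalar kernels are
measured in $L^2$ if $n=1$, and in $\|\cdot\|_p$ if $n=2$. Symmetrizing a kernel does not
increase $\|\cdot\|_p$.

For $0\le u\le1$ we have
\[
e^{-uh}=\int_{(0,1]}\mathbf 1_{u\le r}\,\mathsf m(dr),\qquad
\mathsf m(dr)=he^{-rh}dr+e^{-h}\delta_1(dr).
\]
For $0\le b\le2$, $\|h^b\mathsf m(dr)\|\le Cr^{-b}\pi(dr)$, where $\pi(dr)=dr/r+\delta_1(dr)$.
Use this representation for the $n+1$ exponentials, with variables $r_0,\dots,r_n$ from left to
right. Bound each $A$ using a factor $h^\alpha$ taken from the adjacent $\mathsf m$ with the
larger variable. If $\sigma=-\alpha$, use $h^\sigma$ for the leftmost $A$ instead. The matrices
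then have norm at most
\begin{equation}\label{mat}
C\,(r_0r_n)^{-\alpha}\prod_{j=1}^n\max\{r_{j-1},r_j\}^{-\alpha}\ \prod_{j=0}^n\pi(dr_j).
\end{equation}
The scalar kernel vanishes unless $\max_jr_j\ge1/(n+1)$.

\emph{Case $n=1$.} The scalar kernel is the indicator function of $[1-r_0,r_1]$. Its norm is at
most $\min\{r_0,r_1\}^{1/2}\le C(r_0r_1)^{1/2}$. With \eqref{mat}, the integrand is at most
$C(r_0r_1)^{1/2-\alpha}$, which is $\pi\otimes\pi$-integrable.

\emph{Case $n=2$.} The scalar kernel $k(t,t')$ is the indicator function of
\[
\{\,1-t\le r_0,\quad0\le t-t'\le r_1,\quad t'\le r_2\,\}\subseteq[0,1]^2 .
\]
We use Macaev's theorem \cite[Chapter III, \S6]{GK}: for $1<p<\infty$, multiplication of integral
kernels by $\mathbf 1_{t\ge t'}$ is bounded in $\|\cdot\|_p$. By translation, the same bound holds
for $\mathbf 1_{t-t'\ge r}$. Hence the restriction of $k$ to a rectangle of area $b$ has norm at
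most $C\sqrt b$. By the symmetry of \eqref{mat} we may assume $r_2\le r_0$, so that
$\max\{r_0,r_1\}\ge\frac13$.

If $r_1\ge r_2$, then $k$ is supported in a rectangle of area at most
$2r_2\min\{r_0,r_1\}\le6r_0r_1r_2$. The integrand is at most $C(r_0r_1r_2)^{1/2-\alpha}$.

If $r_1<r_2$, then $r_0\ge\frac13$. Cut the range of $t'$ into $\lceil r_2/r_1\rceil$ intervals of
length $r_1$. Each piece of $k$ lies in a rectangle of area $2r_1^2$. The even-numbered pieces form
a direct sum, and so do the odd-numbered ones. Thus
$\|k\|_p\le Cr_1(r_2/r_1)^{1/p}=Cr_1^sr_2^{1-s}$, and the integrand is at most
$C\,\mathbf 1_{r_0\ge1/3}\,r_1^sr_2^{7s}$. Both integrands are integrable, so $a_2\le C$.

\emph{Case $n\ge3$.} Classify the $n$ integration times by the smallest dyadic subinterval $Q$ of
$I$ that contains them all. Both halves $Q_\pm$ then contain at least one of them, so
\[
\cU_I^{(n)}=\sum_{M=1,2,4,\dots}\ \sum_{j=0}^{M-1}\ \sum_{m=1}^{n-1}
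e^{-j\ell'h}\,\cU^{(m)}_{Q_+}\cU^{(n-m)}_{Q_-}\,e^{-(M-1-j)\ell'h}.
\]
Here $\ell'=\ell/M$, and $Q$ is the interval of length $\ell'$ at distance $j\ell'$ from the right
end of $I$. By submultiplicativity, and since $\rho\ge1$,
\[
\tn{\rho'_{\ell'/2}\,\cU^{(m)}_{Q_+}\cU^{(n-m)}_{Q_-}\,\rho'_{\ell'/2}}\le a_ma_{n-m}\,\ell'^{\,3sn}.
\]
Put $y=\ell'h$. The function $\rho'_\ell e^{-jy}/\rho'_{\ell'}$ is at most $M^{-\alpha}$ for
$y\le1/M$. For $y\ge1/M$ it equals $M^\alpha\min\{y,1\}^{2\alpha}e^{-jy}$. As $j<M$, the spectral
theorem gives
\[
\|\rho'_\ell\,e^{-j\ell'h}(\rho'_{\ell'/2})^{-1}\|\le CM^\alpha(j+1)^{-2\alpha}.
\]
Moreover, $M^{2\alpha}\sum_j(j+1)^{-2\alpha}(M-j)^{-2\alpha}\le CM^{1-2\alpha}=CM^{8s}$. Therefore
\[
a_n\le C\sum_MM^{8s-3sn}\sum_{m=1}^{n-1}a_ma_{n-m}\le C\sum_{m=1}^{n-1}a_ma_{n-m},
\]
because $8s-3sn\le-s$. Comparison with the Catalan numbers gives $a_n\le C^n$.
\end{proof}

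\begin{proof}[Proof of Lemma \ref{tree}]
Part (i) is a crude form of an estimate of Kostochka \cite{Ko}, and part (ii) is standard.

(i) The product $\prod_jd_j$ counts the maps $f$ that send each $j$ to itself or to a neighbor.
Each component of the directed graph $j\to f(j)$ contains exactly one cycle. Choose a vertex $r$ on
each cycle and delete the arrow $r\to f(r)$. What remains is a spanning forest, directed towards the
vertices $r$. Extend it to a spanning tree. The map $f$ is determined by this tree, the set of its
edges that belong to the forest, the set of the vertices $r$, and the set of the vertices $f(r)$.
Each of the last three can be chosen in at most $2^n$ ways.

(ii) Root each tree at a set that contains $x$; this can only increase the sum. Let $\theta_m$ be the
supremum over $x$ of the sum over rooted trees with at most $m$ generations. Then $\theta_0=0$ and
$\theta_{m+1}\le\sup_x\sum_{X\ni x}b(X)e^{|X|\theta_m}$. By induction, $\theta_m\le\beta$ for all $m$.
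\end{proof}

\begin{thebibliography}{BHLLR}
\small
\bibitem[A]{A} A. Abdesselam, \emph{The ground state energy of the massless spin-boson model},
Ann. Henri Poincar\'e 12 (2011).
\bibitem[BB]{BB} R. Bauerschmidt, T. Bodineau, \emph{A very simple proof of the LSI for high
temperature spin systems}, J. Funct. Anal. 276 (2019).
\bibitem[BHLLR]{BHLLR} F. Bencs, B. Huang, D. Z. Lee, K. Liu, G. Regts, \emph{On zeros and
algorithms for disordered systems: mean-field spin glasses}, arXiv:2507.15616.
\bibitem[BDL]{BDL} S. Bravyi, D. DiVincenzo, D. Loss, \emph{Polynomial-time algorithm for
simulation of weakly interacting quantum spin systems}, arXiv:0707.1894.
\bibitem[BGLW]{BGLW} S. Bravyi, D. Gosset, Y. Liu, B. Wong, \emph{Efficient quantum algorithm for
Heisenberg spin systems}, arXiv:2607.14401.
\bibitem[BY]{BY} D. Brydges, H.-T. Yau, \emph{Grad $\varphi$ perturbations of massless Gaussian
fields}, Commun. Math. Phys. 129 (1990).
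\bibitem[DFP]{DFP} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, \emph{Block-diagonalization of
infinite-volume lattice Hamiltonians with unbounded interactions}, arXiv:2108.13907.
\bibitem[DFPR]{DFPR} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, S. Rossi, \emph{Lie-Schwinger
block-diagonalization and gapped quantum chains: analyticity of the ground-state energy},
arXiv:1908.07486.
\bibitem[DS]{DS} W. De Roeck, M. Sch\"utz, \emph{An exponentially local spectral flow for possibly
non-self-adjoint perturbations of non-interacting quantum spins, inspired by KAM theory},
arXiv:1512.07612.
\bibitem[D]{D} R. L. Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low
temperatures}, Amer. Math. Soc. Transl. Ser. 2, 177 (1996).
\bibitem[GK]{GK} I. C. Gohberg, M. G. Krein, \emph{Theory and Applications of Volterra Operators in
Hilbert Space}, Amer. Math. Soc., 1970.
\bibitem[HH]{HH} D. Hasler, I. Herbst, \emph{Ground states in the spin boson model},
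Ann. Henri Poincar\'e 12 (2011).
\bibitem[K]{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem[KT]{KT} T. Kennedy, H. Tasaki, \emph{Hidden symmetry breaking and the Haldane phase in
$S=1$ quantum spin chains}, Commun. Math. Phys. 147 (1992).
\bibitem[Ko]{Ko} A. V. Kostochka, \emph{The number of spanning trees in graphs with a given degree
sequence}, Random Structures Algorithms 6 (1995).
\bibitem[LL]{LL} M. F. Lapa, M. Levin, \emph{Stability of ground state degeneracy to long-range
interactions}, arXiv:2107.11396.
\bibitem[L]{L} T. Lyons, \emph{Differential equations driven by rough signals},
Rev. Mat. Iberoamericana 14 (1998).
\bibitem[R]{R} V. Rivasseau, \emph{Constructive matrix theory}, JHEP 09 (2007) 008.
\bibitem[V]{V} E. Vesentini, \emph{On the subharmonicity of the spectral radius},
Boll. Un. Mat. Ital. (4) 1 (1968).
\bibitem[Y]{Y} D. A. Yarotsky, \emph{Ground states in relatively bounded quantum perturbations of
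classical lattice systems}, Commun. Math. Phys. 261 (2006); arXiv:math-ph/0412040.
\end{thebibliography}

\end{document}
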